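\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Pot}{\mathcal{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}
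\DeclareMathOperator{\id}{id}

\title[DT invariants and a B\'ezout theorem]{Donaldson--Thomas invariants and a B\'ezout theorem for matrix equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the irreducible matrix solutions of the equations given by the cyclic derivatives of a general potential on a symmetric quiver. If the degree $k$ of the potential is large and divisible enough for the size of the matrices, all solutions are semisimple and rigid, and the number of irreducible ones is a computable polynomial in $k$. Its leading coefficient is the degree of the ring of quiver invariants. Its constant term is the Donaldson--Thomas invariant of the quiver without potential, that is, the signed intersection Euler characteristic of the moduli space. These invariants can therefore be recovered from plain counts of simple modules.
\end{abstract}

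\maketitle
\tableofcontents

\section{Introduction}

Thomas \cite{Thomas} conceived his invariants as numbers of critical points of a holomorphic function on a moduli space. When objects with large automorphism groups are present, the definitions of Joyce--Song \cite{JS} and Kontsevich--Soibelman \cite{KS} proceed by factorizing a generating series, and it is no longer visible that anything is being counted. Meinhardt and Reineke \cite{MR} identified the invariants of a quiver without potential with the intersection cohomology of its moduli spaces. This has since been extended to quivers with potential \cite{DM} and to a large class of stacks \cite{BDIKP}; see \cite{DavisonSurvey} for a survey.\\[1ex]
These descriptions are cohomological. The present paper gives an enumerative one, which comes from an elementary question. Let $W$ be a general noncommutative polynomial of degree $k$ in $x_1,\ldots,x_m$, with cyclic derivatives $\partial_iW$. By B\'ezout's theorem, the system
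\[ \partial_1W=\cdots=\partial_mW=0 \]
has $(k-1)^m$ solutions in complex numbers. How many irreducible solutions does it have in $d\times d$ matrices, up to conjugation?

The question makes sense for every quiver $Q$, where it asks for the number of simple modules over the Jacobi algebra $\Jac(W)$. Let $\Msp_d$ be the moduli space of semisimple representations of $Q$ with dimension vector $d$, and let $\Msp^s_d$ be the locus of simple ones. The ring $\CC[\Msp_d]$ is graded, and we put
\[ \deg\Msp_d:=\lim_{q\to1}\,(1-q)^{\dim\Msp_d}\sum_{j\ge0}\dim\CC[\Msp_d]_j\,q^j . \]
We write $\DT_d\in\ZZ$ for the numerical Donaldson--Thomas invariant of $Q$ with zero potential and trivial stability, and $|d|=\sum_id_i$.

\begin{theorem}\label{main}
Let $Q$ be a symmetric quiver. There are polynomials $B_d\in\QQ[k]$, one for each dimension vector $d\ne0$, with the following properties.
\begin{enumerate}
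\item Let $n\ge1$, let $k$ be a sufficiently large multiple of $\lcm(1,\ldots,n)$, and let $W$ be a general potential of degree at most $k$. Then every $\Jac(W)$-module of dimension at most $n$ is semisimple and has no self-extensions. For $|d|\le n$ there are exactly $B_d(k)$ isomorphism classes of simple modules with dimension vector $d$.
\item If $\Msp^s_d=\emptyset$, then $B_d=0$. Otherwise $B_d$ has degree $\dim\Msp_d$, leading coefficient $\deg\Msp_d$, and constant term
\[ B_d(0)=\DT_d=(-1)^{\dim\Msp_d}\sum_i(-1)^i\dim\IH^i_c(\Msp_d,\QQ). \]
\end{enumerate}
\end{theorem}

The polynomials are given by formulas (\ref{localization}) and (\ref{defB}), which involve only integrals over towers of Grassmann bundles. For instance, a general quartic in three variables has $27$ solutions in numbers and $405$ irreducible solutions in $2\times2$ matrices; see Theorem \ref{twobytwo}.

Let $N_d(k)$ be the number of simple modules with dimension vector $d$ for a general potential of degree at most $k$. It is finite for all $k\ge|d|^2$ by Proposition \ref{transversal}.

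\begin{corollary}[Enumerative formula]\label{enumerative}
If $D=\dim\Msp_d$ and $k$ is a sufficiently large multiple of $\lcm(1,\ldots,|d|)$, then
\[ \DT_d=\sum_{j=1}^{D+1}(-1)^{j-1}\binom{D+1}{j}N_d(jk). \]
\end{corollary}

\begin{corollary}[B\'ezout inequality]\label{inequality}
Let $k$ be as in the previous corollary, and let $W$ be any potential of degree at most $k$. The Milnor numbers of the isolated critical points of $\tr W$ on $\Msp^s_d$ add up to at most $B_d(k)$. If $\Msp^s_d\neq\emptyset$, then $N_d(k)=\deg\Msp_d\cdot k^{D}+O(k^{D-1})$ as $k\to\infty$ through all integers.
\end{corollary}

The polynomials also have a meaning in low degree, and for potentials which are not general. Call a potential of degree at most $k$ \emph{$n$-regular} if all modules of dimension at most $n$ over the Jacobi algebra of its degree $k$ part are nilpotent. This is the analog of having no solutions at infinity.

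\begin{theorem}[B\'ezout theorem, virtual version]\label{virtual}
Let $Q$ be symmetric, let $k\ge2$, and let $W$ be $n$-regular. For $|d|\le n$, the numerical Donaldson--Thomas invariant $\DT_d(W)$ of $(Q,W)$ equals $B_d(k)$.
\end{theorem}

Several earlier results are close in spirit. The Gopakumar--Vafa invariants of a flopping curve count rigid curves in a general deformation \cite{BKL}. They are related to finite-dimensional algebras in \cite{Toda}, and Davison \cite{DavisonJacobi} proved positivity of the corresponding invariants of finite-dimensional Jacobi algebras. For three variables and cubic potentials, the Jacobi algebras are studied in \cite{EG} and their motivic invariants in \cite{CMPS}. Counting by means of framed modules is due to Szendr\H{o}i \cite{Szendroi}, Reineke \cite{Reineke} and Joyce--Song \cite{JS}. The torus localization is modelled on \cite{MNOP}, and Theorem \ref{virtual} is a noncommutative counterpart of the Milnor--Orlik formula \cite{MO}. Recovering an invariant of a singularity from numbers of critical points goes back to the polar formula of L\^e and Teissier \cite{LT}. The identification of the constant term rests on the main theorem of \cite{MR}.

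The result has a real limitation: the degree in Theorem \ref{main} must grow with the dimension. We do not prove finiteness or rigidity in all dimensions for a potential of fixed degree.\\[1ex]
The paper is arranged as follows. Section 2 fixes the notation and states the technical result, Theorem \ref{generic}, which describes the modules over a general Jacobi algebra. In Section 3 we compute the virtual number of framed modules for a regular potential and show that it is a polynomial in the degree. Section 4 compares this number with the actual critical locus, proves the statements above, and works out the case of $2\times2$ matrices. Theorem \ref{generic} is proved in Section 5.

\section{Quivers with potential and their moduli spaces}

\subsection{Representations}

We work over $\CC$. ``General'' means ``in a dense Zariski open subset''. The quiver $Q=(Q_0,Q_1)$ is finite and symmetric, so there are as many arrows $i\to j$ as arrows $j\to i$. Its Euler form
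\[ (d,e)=\sum_{i\in Q_0}d_ie_i-\sum_{a:i\to j}d_ie_j \]
is then symmetric. The group $G_d=\prod_i\Gl_{d_i}(\CC)$ acts on $R_d=\bigoplus_{a:i\to j}\Hom(\CC^{d_i},\CC^{d_j})$, and $\Msp_d=R_d/\!\!/G_d$ is an irreducible affine variety. The open subset $\Msp^s_d$ is smooth, with tangent space $\Ext^1_Q(S,S)$ at $S$. If it is nonempty, it has dimension $1-(d,d)$. By \cite{LBP}, the ring $\CC[\Msp_d]$ is generated by the traces along oriented cycles of length at most $|d|^2$.

The group $\CC^*$ acts by scaling all arrows. Its only fixed point in $\Msp_d$ is the origin. The representations lying over the origin are the nilpotent ones, that is, those on which all long paths act by zero.

\subsection{Potentials}

A potential is a linear combination of oriented cycles of positive length, taken up to rotation. Let $\Pot_k$ be the vector space of potentials of degree at most $k$, and let $W_k$ denote the degree $k$ part of $W\in\Pot_k$. The Jacobi algebra $J=\Jac(W)$ is the quotient of the path algebra by the cyclic derivatives $\partial_aW$ for $a\in Q_1$.

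The function $\tr W$ on $R_d$ is $G_d$-invariant. Its partial derivatives are the matrix entries of the $\partial_aW$, so its critical scheme is the scheme of $J$-module structures. At a $J$-module $V$, the Hessian of $\tr W$ descends to the normal space $\Ext^1_Q(V,V)$ of the orbit. Since $\Ext^1_J(V,V)$ is the tangent space of the module scheme modulo that of the orbit, we have
\begin{equation}\label{radical}
\Ext^1_J(V,V)=\text{the radical of the Hessian on }\Ext^1_Q(V,V).
\end{equation}

\begin{definition}
An integer $k\ge2$ is $n$-admissible if the following two conditions hold.
\begin{enumerate}
\item[(A1)] On every simple non-nilpotent representation of dimension at most $n$, some cycle of length exactly $k$ has nonzero trace.
\item[(A2)] For $|d|\le n$, the traces along cycles of length at most $k$ generate $\CC[\Msp_d]$.
\end{enumerate}
\end{definition}

The proof of the next theorem is deferred to Section 5.

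\begin{theorem}\label{generic}
All sufficiently large multiples of $\lcm(1,\ldots,n)$ are $n$-admissible. If $k$ is $n$-admissible, then a general $W\in\Pot_k$ is $n$-regular and $J=\Jac(W)$ has only finitely many simple modules of dimension at most $n$. Moreover, every $J$-module $V$ of dimension at most $n$ is semisimple with $\Ext^1_J(V,V)=0$.
\end{theorem}

\subsection{Framed representations}

Fix $f\in\NN^{Q_0}$ with positive entries. Let $\Hsp_d$ be the moduli space of representations $V$ with dimension vector $d$, together with linear maps $\CC^{f_i}\to V_i$ whose images generate $V$. We recall some facts from \cite{ER}. The space $\Hsp_d$ is the quotient of an open subset of $R_d\times\CC^{f\cdot d}$ by a free action of $G_d$. It is empty or smooth of dimension $f\cdot d-(d,d)$. The map
\[ \pi:\Hsp_d\longrightarrow\Msp_d \]
is projective, and over $\Msp^s_d$ it is an \'etale locally trivial fibration with fiber $\PP^{f\cdot d-1}$. It is $\CC^*$-equivariant if we scale the arrows and leave the framing alone. In particular, the fixed locus of $\Hsp_d$ is projective.

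We write $\Crit_d(W)\subset\Hsp_d$ for the critical scheme of $\tr W\circ\pi$. Its preimage in $R_d\times\CC^{f\cdot d}$ is the scheme of $J$-module structures with a generating framing.

\section{Virtual numbers of framed modules}

\subsection{Deformation invariance}

The scheme $\Crit_d(W)$ is the zero scheme of a section of $T^*\Hsp_d$. It therefore carries a zero-cycle class, the localized top Chern class \cite[Section 14.1]{Fulton}. If $\Crit_d(W)$ is proper, we denote the degree of this class by $Z_d(W)$. By \cite{Behrend}, this is the Euler characteristic weighted by the Behrend function.

\begin{lemma}\label{deformation}
Let $k\ge2$, let $W\in\Pot_k$ be $n$-regular, and let $|d|\le n$. Then $\Crit_d(W)$ is proper and $Z_d(W)=Z_d(W_k)$.
\end{lemma}

\begin{proof}
Let $Y\subset R_d\times\Pot_{k-1}$ be the closed subset of pairs $(V,W')$ such that $V$ is a module over $\Jac(W_k+W')$. Give $R_d$ weight one, and give the degree $j$ part of $\Pot_{k-1}$ weight $k-j>0$. Then $Y$ is stable under $G_d\times\CC^*$, so $\CC[Y]^{G_d}$ is a connected graded algebra over $\CC[\Pot_{k-1}]$. By regularity, the fiber of $Y/\!\!/G_d$ over $0\in\Pot_{k-1}$ is a single point. The graded Nakayama lemma shows that $Y/\!\!/G_d\to\Pot_{k-1}$ is finite.

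As $\pi$ is projective, the schemes $\Crit_d(W_k+W')$ form a proper family over $\Pot_{k-1}$. This family is the zero scheme of a section of the pullback of $T^*\Hsp_d$ to $\Hsp_d\times\Pot_{k-1}$. Its localized top Chern class pushes forward to a multiple $c\,[\Pot_{k-1}]$. Localized Chern classes and proper push-forward commute with Gysin restriction to a point of $\Pot_{k-1}$, so $Z_d(W_k+W')=c$ for all $W'$.
\end{proof}

For $n$-regular $W$ and $|d|\le n$, we define the numerical Donaldson--Thomas invariants $\DT_d(W)$ by the usual product expansion (cf.\ \cite[Chapter 7]{JS})
\begin{equation}\label{defDT}
\sum_dZ_d(W)\,t^d=\prod_{d\neq0}\bigl(1-(-1)^{f\cdot d}t^d\bigr)^{(f\cdot d)\DT_d(W)},
\end{equation}
read modulo monomials of degree greater than $n$. The independence of $f$ will follow from the proof of Theorem \ref{virtual}.

\subsection{Localization}

Let $\tau$ be the standard character of $\CC^*$ and $u=c_1(\tau)$. Let $X$ be a $\CC^*$-scheme with proper fixed locus. After inverting $u$, push-forward from the fixed locus is an isomorphism on rational equivariant Chow groups \cite{EdGr}. Composing its inverse with the push-forward to a point defines $\int_X$, with values in $\QQ[u^{\pm1}]$. This operation is compatible with proper equivariant maps, and it is the usual push-forward if $X$ is proper.

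For an indeterminate $k$ and $r=\dim\Hsp_d$, put
\begin{equation}\label{defP}
P_d(k):=\sum_{j=0}^r(-1)^j(ku)^{r-j}\int_{\Hsp_d}c_j(T\Hsp_d)\cap[\Hsp_d],
\end{equation}
with $P_d=0$ if $\Hsp_d$ is empty. Each summand has degree zero in $u$, so $P_d\in\QQ[k]$. For an integer $k$, this is the integral of the Euler class of $T^*\Hsp_d\otimes\tau^k$. Hence
\begin{equation}\label{localization}
P_d(k)=\sum_F\int_F\frac{e(T^*\Hsp_d|_F\otimes\tau^k)}{e(N_F)},
\end{equation}
where $F$ runs through the fixed components and $N_F$ is the normal bundle.

Here is an explicit description of the terms. Since $G_d$ acts freely, a fixed point is a graded module $V=\bigoplus_{j\ge0}V^j$ with framing in degree zero, on which the arrows raise the degree by one. Thus $V^0_i$ is a quotient of $\CC^{f_i}$, and $V_i^{j+1}$ is a quotient of $\bigoplus_{a:i'\to i}V^j_{i'}$. Every $F$ is therefore a tower of Grassmann bundles. Set $u=1$, and let $Y_i$ be the multiset of all $x-j$, where $x$ is a Chern root of $V^j_i$. The equivariant Chern roots of $T\Hsp_d|_F$ form the virtual multiset
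\begin{equation}\label{roots}
\sum_if_i\sum_{y\in Y_i}[y]\;+\sum_{a:i\to i'}\;\sum_{y\in Y_i,\,y'\in Y_{i'}}[y'-y+1]\;-\sum_i\sum_{y,y'\in Y_i}[y'-y].
\end{equation}
Those with nonzero constant term belong to $N_F$.

\begin{proposition}\label{ZP}
If $k\ge2$, $W\in\Pot_k$ is $n$-regular and $|d|\le n$, then $Z_d(W)=P_d(k)$.
\end{proposition}

\begin{proof}
By Lemma \ref{deformation} we may assume $W=W_k$. The differential of $\tr W\circ\pi$ is then an invariant section of $T^*\Hsp_d\otimes\tau^k$. Its equivariant localized top Chern class lives on the proper scheme $\Crit_d(W)$ and has integral $Z_d(W)$. The push-forward of this class to $\Hsp_d$ is $e(T^*\Hsp_d\otimes\tau^k)\cap[\Hsp_d]$, which has integral $P_d(k)$.
\end{proof}

\begin{lemma}\label{coefficients}
We have $P_d(0)=(-1)^{\dim\Hsp_d}\chi(\Hsp_d)$. If $\Msp^s_d\ne\emptyset$, then $P_d$ has degree $\dim\Msp_d$ and leading coefficient $(-1)^{f\cdot d-1}(f\cdot d)\deg\Msp_d$.
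\end{lemma}

\begin{proof}
For $k=0$, formula (\ref{localization}) gives $(-1)^r\sum_F\chi(F)=(-1)^r\chi(\Hsp_d)$.

Now let $\Msp^s_d\neq\emptyset$ and $D=\dim\Msp_d$. The $j$-th integral in (\ref{defP}) is the integral over $\Msp_d$ of $\pi_*(c_j(T\Hsp_d)\cap[\Hsp_d])$. This is an equivariant cycle class of dimension $r-j$, so it vanishes if $r-j>D$. If $r-j=D$, then $j=f\cdot d-1$ and the class is a multiple of $[\Msp_d]$. The multiple is the degree of $c_j(T\Hsp_d)$ on a general fiber of $\pi$. That fiber has trivial normal bundle, so the multiple is $\chi(\PP^{f\cdot d-1})=f\cdot d$. Finally, $\int_{\Msp_d}[\Msp_d]$ is the equivariant multiplicity of the cone $\Msp_d$ at its vertex. It is given by the leading term of the Hilbert series and equals $u^{-D}\deg\Msp_d$; see \cite[Section 4.4]{Brion}.
\end{proof}

\section{DT invariants and simple modules}

\subsection{The main result}

We define polynomials $B_d\in\QQ[k]$ by
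\begin{equation}\label{defB}
\sum_dP_d(k)\,t^d=\prod_{d\ne0}\bigl(1-(-1)^{f\cdot d}t^d\bigr)^{(f\cdot d)B_d(k)},
\end{equation}
where the powers are expanded by the binomial series. The coefficient of $t^d$ gives the recursion
\begin{equation}\label{recursion}
P_d=(-1)^{f\cdot d-1}(f\cdot d)B_d+\sum\;\prod_{e}(-1)^{m_e(f\cdot e-1)}\binom{(f\cdot e)B_e}{m_e}.
\end{equation}
The sum runs over all decompositions $d=\sum_em_ee$ into nonzero dimension vectors $e\ne d$.

\begin{proposition}\label{count}
Let $k$ be $n$-admissible and $W\in\Pot_k$ general. For $|d|\le n$, the algebra $\Jac(W)$ has exactly $B_d(k)$ simple modules with dimension vector $d$. In particular, $B_d$ does not depend on $f$.
\end{proposition}

\begin{proof}
We apply Theorem \ref{generic}. The scheme of $J$-module structures in $R_d$ consists of finitely many closed orbits. It is smooth, because $\Ext^1_J(V,V)=0$ says that its tangent space at $V$ is that of the orbit. Hence $\Crit_d(W)$ is smooth, and it is the disjoint union of the spaces of generating framings of the modules $V=\bigoplus_SS\otimes\CC^{m_S}$, modulo $\Aut(V)=\prod_S\Gl_{m_S}$.

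Let $d_S$ be the dimension vector of $S$. A framing of $V$ is a tuple of matrices of sizes $m_S\times(f\cdot d_S)$. It generates $V$ if and only if each of these matrices has rank $m_S$. The corresponding component of $\Crit_d(W)$ is therefore
\[ C=\prod_S\Gr(m_S,f\cdot d_S). \]
Along $C$, the Hessian $T\Hsp_d\to T^*\Hsp_d$ is symmetric with kernel $TC$, so its cokernel is $T^*C$. By the excess intersection formula, $C$ contributes
\[ (-1)^{\dim C}\chi(C)=\prod_S(-1)^{m_S(f\cdot d_S-1)}\binom{f\cdot d_S}{m_S} \]
to $Z_d(W)$. Summing over all multiplicities, we get
\[ \sum_dZ_d(W)\,t^d=\prod_S\bigl(1-(-1)^{f\cdot d_S}t^{d_S}\bigr)^{f\cdot d_S} \]
modulo monomials of degree greater than $n$. Since $W$ is $n$-regular, Proposition \ref{ZP} identifies the left hand side with that of (\ref{defB}). The exponents in such a product are unique, which proves the first claim. The second follows because there are infinitely many $n$-admissible $k$.
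\end{proof}

For the constant term we use the following result. Note that the trivial stability condition of a symmetric quiver is generic in the sense of \cite{MR}.

\begin{theorem}[\cite{MR}, main theorem and DT/PT correspondence]\label{MRthm}
Let $\mathcal{I}_d$ be the intersection complex of $\Msp_d$ if $\Msp^s_d\neq\emptyset$, and zero otherwise. Then $\DT_d=\chi_c(\Msp_d,\mathcal{I}_d)$. If all $f_i$ are even, then
\[ \sum_d\pi_*\mathcal{IC}_{\Hsp_d}=\Sym\Bigl(\sum_{d\ne0}[\PP^{f\cdot d-1}]_{vir}\,\mathcal{I}_d\Bigr) \]
in the completed Grothendieck $\lambda$-ring of mixed Hodge modules on $\bigsqcup_d\Msp_d$, with a square root of the Lefschetz class adjoined.
\end{theorem}

Here intersection complexes are normalized to be perverse, and $[\PP^{N}]_{vir}$ is the class of the cohomology of $\mathcal{IC}_{\PP^N}$. The compactly supported Euler characteristic is a homomorphism of $\lambda$-rings. It sends $[\PP^{f\cdot d-1}]_{vir}$ to $-f\cdot d$, and $\Sym(\sum a_dt^d)=\prod(1-t^d)^{-a_d}$ for integers $a_d$. For even $f$ we obtain
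\begin{equation}\label{MReuler}
\sum_d(-1)^{\dim\Hsp_d}\chi(\Hsp_d)\,t^d=\prod_{d\ne0}(1-t^d)^{(f\cdot d)\DT_d}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Theorem \ref{generic} together with Proposition \ref{count}. If $\Msp^s_d=\emptyset$, part (1) shows that $B_d$ has infinitely many zeros, so $B_d=0$.

Let $\Msp^s_d\ne\emptyset$. We find the leading term of $B_d$ by induction on $|d|$. A nonzero summand in (\ref{recursion}) involves only vectors $e$ with $\Msp^s_e\neq\emptyset$, and its degree is at most $\sum_em_e\dim\Msp_e$. The direct sum map $\prod_e(\Msp^s_e)^{m_e}\to\Msp_d$ has finite fibers and misses the dense open subset $\Msp^s_d$. Hence $\sum_em_e\dim\Msp_e<\dim\Msp_d$. Lemma \ref{coefficients} now shows that $B_d$ has degree $\dim\Msp_d$ and leading coefficient $\deg\Msp_d$.

Finally, choose $f$ even and put $k=0$ in (\ref{defB}). By Lemma \ref{coefficients}, the left hand side becomes that of (\ref{MReuler}). Thus $B_d(0)=\DT_d$.
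\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
Compare (\ref{defDT}) with (\ref{defB}), using Proposition \ref{ZP}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{enumerative} and \ref{inequality}]
The first corollary says that the $(D+1)$-st finite difference of $B_d$ with step $k$ vanishes at zero.

For the second, perturb $W$ slightly to a general element of $\Pot_k$. An isolated critical point with Milnor number $\mu$ splits into $\mu$ nondegenerate ones, and there are $B_d(k)$ of those in total. The same argument, with Proposition \ref{transversal}, shows that $N_d(k)$ is nondecreasing for $k\ge|d|^2$. So for large $k$ it lies between the values of $B_d$ at the two neighboring multiples of $\lcm(1,\ldots,|d|)$, which gives the asymptotic formula.
\end{proof}

\subsection{Application to $2\times2$ matrices}

Let $Q$ have one vertex and $m\ge2$ loops. Its representations are $m$-tuples of matrices, and the $\Msp_d$ are the classical spaces of matrix invariants. In dimension two, we can give both the range of degrees and the count explicitly.

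\begin{theorem}\label{twobytwo}
Let $k\ge4$ be even, and let $W$ be a general noncommutative polynomial of degree $k$ in $m$ variables. The number of conjugacy classes of irreducible solutions of $\partial_1W=\cdots=\partial_mW=0$ in $2\times2$ matrices is
\[ B_2(k)=\frac12\binom{(k-1)^m}{2}-\frac{(k-1)^{2m}}{2k}\,[h^{m-1}]\,\frac{(1-h)(k-h)^m(k-2+h)^m}{(k-1+h)(2-h)^m}, \]
where $[h^{m-1}]$ denotes the coefficient of $h^{m-1}$ in the Taylor expansion at $h=0$.
\end{theorem}

\begin{proof}
We first show that $k$ is $2$-admissible. Invariants of $2\times2$ matrices are generated by traces of words of length at most three \cite{Procesi}, which gives (A2). Condition (A1) is clear in dimension one.

Let $L$ be the span of an irreducible tuple of $2\times2$ matrices, and suppose that the trace vanishes on $L^k$. Irreducibility implies $\dim L\ge2$. It also implies that $L$ contains an invertible element $a$, since a space of singular $2\times2$ matrices has a common kernel or a common image. The space $L^{k/2}$ is isotropic for the trace form and contains $a^{k/2-2}L^2$. So $\dim L^2\le2$, and therefore $\dim L=2$ and $L^2=aL=La$. Then $A=a^{-1}L$ is a two-dimensional space containing the identity, hence a subalgebra, and $a$ normalizes it. If $A$ were not semisimple, its unique invariant line would be $L$-invariant. Thus $A$ is the diagonal algebra in a suitable basis, and $a$ exchanges the two axes. But then $L^k=A$, on which the trace does not vanish. This contradiction proves (A1).

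We compute with $f=1$. As $\Hsp_1=\CC^m$, we have $B_1=P_1=(k-1)^m$, and (\ref{recursion}) reads $P_2=\binom{B_1}{2}-2B_2$. The fixed locus of $\Hsp_2$ is $\PP^{m-1}$, with $V^0=\mathcal{O}$ and $V^1=\mathcal{O}(1)$. If $h$ is the hyperplane class, (\ref{roots}) becomes
\[ 2m\,[1]+m\,[h]+m\,[2-h]-[0]-[1-h]. \]
Formula (\ref{localization}) gives
\[ P_2(k)=\int_{\PP^{m-1}}\frac{(k-1)^{2m}(k-h)^m(k-2+h)^m}{k\,(k-1+h)}\cdot\frac{1-h}{(2-h)^m}, \]
and Proposition \ref{count} finishes the proof.
\end{proof}

For $m=2$ and $m=3$ the formula evaluates to
\[ \frac{(k-1)^2(k-2)^3}{8}\qquad\text{and}\qquad\frac{(k-1)^3(k-2)^3(k^3-3k^2+12k-4)}{32}. \]
The first expression can be checked independently. For $m=2$, the space $\Msp_2$ is an affine space with weights $1,1,2,2,2$, and the Milnor--Orlik formula \cite{MO} gives $(k-1)^2(k/2-1)^3$. For general $m$ we have $P_2(0)=m$, so $B_2(0)=-\lfloor m/2\rfloor$. Up to the sign $(-1)^{\dim\Msp_2}$, this is the invariant of the $m$-loop quiver found in \cite{Reineke}.

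\section{Proof of Theorem \ref{generic}}

\subsection{Admissible degrees}

Condition (A2) holds for $k\ge n^2$ by \cite{LBP}. For a representation $S$, let $L_j\subset\End_\CC(S)$ be the span of the operators given by paths of length $j$, so that $L_iL_j=L_{i+j}$. Paths which are not closed have trace zero. Hence the next lemma implies (A1) for all large multiples of $\ell=\lcm(1,\ldots,n)$.

\begin{lemma}
For every sufficiently large multiple $k$ of $\ell$, we have $\id_S\in L_k$ for all simple non-nilpotent representations $S$ of dimension at most $n$.
\end{lemma}

\begin{proof}
Fix $S$ first. The path algebra maps onto $E=\End_\CC(S)$, and $\sum_{j\ge1}L_j$ is a nonzero ideal of $E$. So the paths of positive length span $E$. The set $\Sigma=\{j\ge1:\id_S\in L_j\}$ is closed under addition.

By \cite{Formanek} and multilinearization, there is a multilinear noncommutative polynomial $c(z_1,\ldots,z_s)$ whose values on $E$ are scalars, not all zero. For $\dim S=1$ we take $c=z_1$. Whenever $c$ is nonzero on a tuple of paths of positive length, their total length lies in $\Sigma$. Such a tuple $p_1,\ldots,p_s$ exists, so $\Sigma\neq\emptyset$. Let $e=\gcd\Sigma$. We claim that $e\le\dim S$.

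For $i\in\ZZ/e$, let $E_i$ be the sum of the $L_j$ with $j\ge1$ and $j\equiv i$ modulo $e$. The nonzero linear form $\lambda(z)=c(z,p_2,\ldots,p_s)$ vanishes on all but one of the $E_i$. The same is true of the forms $z\mapsto\lambda(pzp')$, for paths $p,p'$ of positive length. Since $E$ is simple, these forms have no common zero other than $0$. It follows that the sum $E=\sum_iE_i$ is direct.

Let $\zeta$ be a primitive $e$-th root of unity. The automorphism of $E$ which acts on $E_i$ by $\zeta^i$ is conjugation by some $g$, and we can rescale $g$ so that $g^e=1$. The arrows map the $\zeta^i$-eigenspace of $g$ into the $\zeta^{i+1}$-eigenspace. If one of these $e$ eigenspaces were zero, all paths of length $e$ would act by zero, and $S$ would be nilpotent. This proves the claim. Thus $e$ divides $\ell$, and $\Sigma$ contains all large multiples of $\ell$.

It remains to make the bound independent of $S$. For $|d|\le n$ and $j\ge1$, the representations with $\id_S\in L_{j\ell}\cap L_{(j+1)\ell}$ form a constructible subset $U_j\subset R_d$. We have shown that the $U_j$ cover the variety of simple non-nilpotent representations. Since $\CC$ is uncountable, Noetherian induction shows that finitely many of them suffice. On $U_j$ we have $\id_S\in L_{t\ell}$ for all $t\ge j^2$.
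\end{proof}

\subsection{No modules at infinity}

\begin{proposition}\label{regular}
If $k$ satisfies {\rm(A1)}, then a general $W\in\Pot_k$ is $n$-regular.
\end{proposition}

\begin{proof}
A non-nilpotent module has a non-nilpotent composition factor. So we have to show, for $|d|\le n$, that $\tr W_k$ has no critical point on the open set $U\subset R_d$ of simple non-nilpotent representations. By (A1), the traces of homogeneous potentials of degree $k$ form a linear system without base points on $U$. By Bertini's theorem, the differential of a general member vanishes nowhere on its zero locus. By Euler's identity, every critical point lies on the zero locus.
\end{proof}

\subsection{Transversality}

\begin{proposition}\label{transversal}
Let $k$ satisfy {\rm(A2)}, let $W\in\Pot_k$ be general, and put $J=\Jac(W)$.
\begin{enumerate}
\item There are finitely many simple $J$-modules $S$ of dimension at most $n$, and each satisfies $\Ext^1_J(S,S)=0$.
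\item If $S,T$ are non-isomorphic simple $J$-modules with $\dim S+\dim T\le n$, then $\Ext^1_J(S,T)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (A2), the differentials of the functions $\tr W$, for $W\in\Pot_k$, span the Zariski cotangent space at every point of $\Msp_d$ with $|d|\le n$.

(1) The pairs $(S,W)\in\Msp^s_d\times\Pot_k$ such that $S$ is a critical point of $\tr W$ therefore form a vector bundle over $\Msp^s_d$, of total dimension $\dim\Pot_k$. By generic smoothness, its fiber over a general $W$ is finite and reduced. So all critical points of $\tr W$ on $\Msp^s_d$ are nondegenerate, and (\ref{radical}) gives the claim.

(2) Fix non-isomorphic simple representations $S,T$ of $Q$ with dimension vectors $d,e$, where $|d+e|\le n$. Put $V=S\oplus T$, and abbreviate $E_{ST}=\Ext^1_Q(S,T)$ and so on. Choose an $\Aut(V)$-stable complement
\[ N\cong E_{SS}\oplus E_{TT}\oplus E_{ST}\oplus E_{TS} \]
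to the tangent space of the orbit of $V$ in $R_{d+e}$. By Luna's slice theorem \cite{Luna}, the map $(V+N)/\!\!/\Aut(V)\to\Msp_{d+e}$ is \'etale at $V$. The torus $\Aut(V)$ acts trivially on the first two summands of $N$, and by opposite nontrivial characters on the last two. The cotangent space of $\Msp_{d+e}$ at $V$ is thus
\[ E_{SS}^*\oplus E_{TT}^*\oplus(E_{ST}\otimes E_{TS})^* . \]
The three components of the class of $\tr W$ are its differential at $S$, its differential at $T$, and its mixed second derivative $\beta_W$ along $E_{ST}\times E_{TS}$. As noted at the beginning, the linear map from $\Pot_k$ to this space is onto.

The first two components vanish exactly when $S$ and $T$ are $J$-modules. In that case (\ref{radical}) identifies $\Ext^1_J(S,T)$ with the left kernel of $\beta_W$. Because $Q$ is symmetric,
\[ \dim E_{ST}=-(d,e)=-(e,d)=\dim E_{TS}. \]
So the pairings with nonzero left kernel form a proper closed subset, which is empty if $(d,e)=0$.

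Consider the constructible set of triples $(S,T,W)\in\Msp^s_d\times\Msp^s_e\times\Pot_k$ for which $S,T$ are non-isomorphic $\Jac(W)$-modules with $\Ext^1_{\Jac(W)}(S,T)\ne0$. We have shown that its fiber over each $(S,T)$ has codimension greater than $\dim\Msp^s_d+\dim\Msp^s_e$ in $\Pot_k$. The set therefore has dimension less than $\dim\Pot_k$, and its projection misses a general $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The first statement was proved in Section 5.1. Regularity and finiteness are Propositions \ref{regular} and \ref{transversal}. Let $V$ be a $J$-module of dimension at most $n$. By Proposition \ref{transversal}, we have $\Ext^1_J(S,T)=0$ for any two composition factors $S,T$ of $V$, isomorphic or not. Hence $V$ is semisimple and $\Ext^1_J(V,V)=0$.
\end{proof}

Some condition on $k$ is needed in Theorem \ref{main}. For two loops and $k\equiv3$ modulo $4$, the number $B_2(k)=(k-1)^2(k-2)^3/8$ is not an integer. By Proposition \ref{transversal} there are still finitely many two-dimensional solutions, but the polynomial cannot count them. We have not determined the correction terms in such degrees. For a fixed degree and arbitrarily large dimension, the space $\Pot_k$ is too small for the argument of Proposition \ref{transversal}. Whether a very general Jacobi algebra of fixed degree has only rigid simple modules is left open.

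\end{document}
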